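\documentclass[preprint,12pt,eqsecnum,nofootinbib,amsmath,amssymb]{revtex4}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Grover's Algorithm with Adaptive Steering for Arbitrary Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Steered amplitude amplification returns one vector from the subspace marked
by a phase oracle. If the subspaces of different database entries overlap,
this vector does not reveal which entry was marked. We show how to recover
the entry itself. For any known dictionary of $R$ subspaces of an
$N$-dimensional Hilbert space, the oracle can be determined to operator-norm
error $\epsilon$ with
$O\big((\sqrt{N\log R}+\log R)(\log\log R)^6/\epsilon\big)$ calls. Nothing is
assumed about the dimensions or overlaps of the subspaces, and the same bound
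holds for arbitrary unitaries when the inverse is available. We prove that it
is optimal up to logarithmic factors. To our knowledge, the scaling
$\sqrt{N\log R}$ was previously known only for Boolean oracles. As an
application, we determine up to logarithmic factors the number of calls needed
to learn a circuit of $G$ gates in diamond norm, when inverse and controlled
calls are allowed.
\end{abstract}

\maketitle
\tableofcontents
\clearpage

\section{Introduction}

Grover's algorithm \cite{Grover} locates one marked element among $N$ with
about $\sqrt N$ oracle calls, where a classical search needs about $N$. In
doing so it performs two tasks. It prepares a state in the marked subspace,
and it tells us which subspace was marked. For a single basis element these
tasks coincide, but they come apart when the possible targets overlap.

The first task is handled by amplitude amplification \cite{BHMT}. Singleton,
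Rogers and Ostby \cite{SRO} formulate it in terms of {\em steering operators},
which bias the trial state and the phase selection. They allow any oracle
$U=\one-2\Omega$ whose {\em kernel} $\Omega$ is a projector, with the
off-diagonal entries of $\Omega$ describing correlations in the database, and
they suggest that such kernels could give faster, non-planar searches. They
also stress the difficulty of relating quantum states to database entries,
which they call the dictionary problem. However, for a fixed trial state
$|g\rangle$ the iteration stays in the plane spanned by $\Omega|g\rangle$ and
$(\one-\Omega)|g\rangle$, whatever the kernel. Its output is the single vector
$\Omega|g\rangle$, which many kernels can share.

Here we solve the second task for arbitrary kernels. A {\em dictionary} is a
known list of oracles $U_1,\dots,U_R$ on $\mathbb C^N$. We are given one of
them, $U_x$, and must name an entry $y$ with $\|U_y-U_x\|\le\epsilon$. When
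the entries are more than $\epsilon$ apart, this recovers $x$ exactly, and
every state of the marked subspace can then be prepared without further calls.

For diagonal kernels this is the oracle identification problem of Ambainis
{\em et al.} \cite{AIK}. Kothari \cite{Kothari} showed that its worst-case
cost is of order $\sqrt{N\log R/(1+\log(N/\log R))}$ for $N<R\le 2^N$. His
argument uses the fact that a basis element, once examined, never has to be
examined again. For non-commuting kernels there is no preferred basis, and one
direction in Hilbert space can hold of order $N$ bits. The general bounds that
we know of are much weaker. Wang \cite{Wang} tests membership in a finite set
of unitaries in an average-case distance. Haah, Kothari, O'Donnell and Tang
\cite{HKOT} show that an unrestricted unitary costs $\Theta(N^2/\epsilon)$
calls in diamond norm. Zhao {\em et al.} \cite{Zhao} learn circuits in diamond
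norm by selecting from a finite net, at a cost of roughly
$N\log R/\epsilon$. With inverse calls, a direct method costs
$O(\sqrt N\log R/\epsilon)$; we derive this baseline in
Section~\ref{sec_plain}.

Our main result is that every dictionary, whether of phase oracles or of
arbitrary unitaries, can be searched with success probability at least $4/5$
using
\begin{equation}
  T=O\!\left(\frac{\sqrt{N\log R}+\log R}{\epsilon}\,(\log\log R)^6\right)
\label{eq_main}
\end{equation}
controlled calls to the oracle and its inverse. Conversely, let $N\ge4$,
$N\le R\le 2^{N^2/4}$ and $\epsilon\le 1/48$. Then there is a dictionary of at
most $R$ phase oracles for which any algorithm with success probability $2/3$
needs
\begin{equation}
  T\gtrsim\frac{\sqrt{N\log R/\log N}+\log R}{\epsilon}\ ,
\label{eq_lower}
\end{equation}
where $\gtrsim$ hides an absolute constant. Up to logarithms,
(\ref{eq_main}) improves on the baseline by a factor
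$\min\{\sqrt{\log R},\sqrt N\}$. For example, a dictionary with $R=2^N$
entries costs about $N$ calls instead of $N^{3/2}$. Thus the Boolean scaling
survives for arbitrary correlations.

The algorithm computes its own steering. We feed a random trial state through
the difference between the oracle and our current guess, measure the output,
and use the result to steer the next pass. After a few passes we hold a noisy
sample from the subspace in which the guess is wrong. The key step extracts
from this sample a known, low-dimensional space that contains most of the
{\em whole} subspace, including directions that were never sampled. It does so
by projecting the sample onto a convex body built from the dictionary and
differentiating the projection.

Several ingredients are borrowed. The use of Gaussian integration by parts to
count the degrees of freedom of a projection goes back to Stein \cite{Stein}
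and to Meyer and Woodroofe \cite{MW}, and our convex body is of the kind used
in atomic-norm denoising \cite{BTR}. The feedback loop is a noisy power
iteration \cite{HP}. The passage from constant error to error $\epsilon$
follows the bootstrapping method of Ref.~\cite{HKOT}. Estimation of an
unstructured vector from its preparation circuit is studied in
Ref.~\cite{ACGN}, and a classical problem of learning a matrix from a finite
family by matrix-vector products is studied in Ref.~\cite{Amsel}.

Section~\ref{sec_notation} fixes the model. Section~\ref{sec_probe} constructs
our basic quantum subroutine, and Section~\ref{sec_plain} uses it without
steering. Section~\ref{sec_steer} derives the steering rule, from which
Section~\ref{sec_general} obtains (\ref{eq_main}). Section~\ref{sec_lower}
proves (\ref{eq_lower}). Section~\ref{sec_apps} treats pattern matching and
circuit learning, and Section~\ref{sec_conclusions} lists what remains open.

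\section{Adaptive Steering and Kernel Identification}

\subsection{Notation and Context}
\label{sec_notation}

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Euclidean
or Frobenius norm. It is convenient to work with rectangular matrices. A
unitary $W$ {\em encodes} a contraction $A$ if
$A=E_{\rm out}^\dagger W E_{\rm in}$ for known isometries $E_{\rm in}$ and
$E_{\rm out}$. From now on a dictionary is a list of contractions
$A_1,\dots,A_R$ with $N$ columns, and the oracle encodes $A_x$. A unitary
encodes itself, so this includes the setting of the Introduction.

A {\em call} is one use of $W$ or $W^\dagger$, possibly controlled by a qubit.
For a phase oracle, $W^\dagger=W$. All other operations are free, including
measurements with continuous outcomes and classical computation. We use three
standard facts \cite{LC,GSLW}.
\begin{enumerate}
\item[(i)] Known contractions can be encoded without calls. Encodings of $A$
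and $B$, each used once, give encodings of $A^\dagger$, $A\otimes\one$, $AB$
and $(A\pm B)/2$.
\item[(ii)] For odd $r$, one can encode with $r$ calls the matrix $g_r(A)$
obtained by replacing each $s$ in the singular value decomposition of $A$ by
$g_r(s)=\sin(r\arcsin s)$. This is the Grover rotation carried out in many
planes at once.
\item[(iii)] If $A$ is Hermitian, $O(t+\log(1/\delta))$ calls apply $e^{-itA}$
to any state, with error at most $\delta$ in norm.
\end{enumerate}

Throughout, $K_0$ is a sufficiently large absolute constant, and
\begin{equation}
  K=\max\{\lceil\ln R\rceil,\,K_0\}\ ,\qquad \ell=\lceil\log_2K\rceil\ .
\end{equation}
The factor $\log\log R$ in (\ref{eq_main}) is to be read as $\ell$. A
{\em standard Gaussian} matrix has independent complex entries with density
$\pi^{-1}e^{-|z|^2}$, and all Gaussians below are centered and circularly
symmetric unless a mean is displayed. Each subroutine has a budget of calls
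that is fixed before it starts, so our counts remain valid after a failure.

\subsection{Probing the Oracle with a Coherent State}
\label{sec_probe}

Let the oracle encode a contraction $A$ with $d$ columns. We steer with a known
$d\times J$ matrix $u$, whose columns are unnormalized trial states. Suppose
that
\begin{equation}
  \|u\|_2\le\alpha\ ,\qquad \|Au\|_2\le\beta\ ,\qquad \alpha\ge\beta\ge1\ ,
\label{eq_promise}
\end{equation}
with $\alpha$ and $\beta$ known. We want a noisy classical record of $v=Au$.

Regard $v$ as a vector in a one-particle space $\mathcal V$. On the bosonic
Fock space $\bigoplus_k{\rm Sym}^k\mathcal V$, let $c^\dagger$ be the operator
that creates $v$,
\begin{equation}
  c^\dagger\psi=\sqrt{k+1}\;P_{\rm sym}(v\otimes\psi)
  \qquad\text{for }\psi\in{\rm Sym}^k\mathcal V\ .
\end{equation}
Heterodyne measurement of the coherent state $e^{c^\dagger-c}|0\rangle$
returns $v+Z$, with $Z$ standard Gaussian \cite{Weedbrook}. It is therefore
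enough to prepare this state.

Keep only the sectors $k\le n_*=\lceil10\beta^2\rceil$, and let $c_*^\dagger$
be the truncated operator. Let $L$ be the known map that acts on
$\mathcal V\otimes{\rm Sym}^k\mathcal V$ as $\sqrt{(k+1)/n_*}\,P_{\rm sym}$
for $k<n_*$, and as zero for $k=n_*$. It is a contraction, and
\begin{equation}
  \frac{c_*^\dagger}{\alpha\sqrt{n_*}}=L\Big(\frac v\alpha\otimes\one\Big)\ .
\end{equation}
One call encodes the column vector $v/\alpha$, so two calls encode the
Hermitian matrix $i(c_*^\dagger-c_*)/(2\alpha\sqrt{n_*})$. By (iii), we can
prepare $e^{c_*^\dagger-c_*}|0\rangle$ to error $e^{-\beta^2}/2$ with
$O(\alpha\sqrt{n_*}+\beta^2)=O(\alpha\beta)$ calls.

It remains to bound the truncation error. Put $\nu=\|v\|_2$; the case $\nu=0$
is trivial. Both evolutions stay in the span of the states
$(v/\nu)^{\otimes k}$. The amplitudes of $e^{s(c^\dagger-c)}|0\rangle$ are
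$\phi_k(s)=e^{-s^2\nu^2/2}(s\nu)^k/\sqrt{k!}$, and they obey
\begin{equation}
  \phi_k'=\nu\sqrt k\,\phi_{k-1}-\nu\sqrt{k+1}\,\phi_{k+1}\ .
\end{equation}
For $0\le s\le1$, the amplitudes with $k\le n_*$ therefore satisfy the
truncated equation up to one term, of size
$\nu\sqrt{n_*+1}\,\phi_{n_*+1}\le\beta^{n_*+2}/\sqrt{n_*!}$. The truncated
evolution is unitary, so this also bounds the accumulated error. The part of
the coherent state with $k>n_*$ has norm at most
$\beta^{n_*+1}/\sqrt{n_*!}$. The two errors sum to at most
\begin{equation}
  2\beta^2\Big(\frac{e\beta^2}{n_*}\Big)^{n_*/2}
  \le2\beta^2e^{-5\beta^2}\le\tfrac12\,e^{-\beta^2}\ .
\end{equation}

\medskip\noindent
{\bf The Probe.} {\em Under (\ref{eq_promise}), $O(\alpha\beta)$ calls produce
a classical matrix whose distribution is within total variation distance
$e^{-\beta^2}$ of that of $Au+Z$.}

\subsection{Identification without Steering}
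\label{sec_plain}

Consider a dictionary with $d$ columns, and suppose we know an entry $y$ with
$\|A_x-A_y\|_2\le s$, where $s\le4\sqrt d$. For each entry $w$ define the
{\em residual}
\begin{equation}
  D_w=(A_w-A_y)/2\ .
\label{eq_residual}
\end{equation}
One call encodes $D_x$. For a number $k\ge K$, probe $D_x$ with the uniform
choice $u=t\one$, where $t=16\sqrt k/s$. We may take $\alpha=2t\sqrt d$ and
$\beta=8\sqrt k$, so the cost is $O(k\sqrt d/s)$. Choose the entry $w$ for
which $tD_w$ is nearest to the outcome $tD_x+Z$ in Frobenius norm.

If $\|A_w-A_x\|_2>s/2$, then $\Delta=t(D_w-D_x)$ has norm greater than
$4\sqrt k$. Entry $w$ can beat entry $x$ only if
$2\,{\rm Re}\tr Z^\dagger\Delta\ge\|\Delta\|_2^2$, which has probability at
most $e^{-\|\Delta\|_2^2/4}\le e^{-4k}$. A union bound over $w$, together with
the error of the probe, shows that the distance is halved except with
probability $2e^{-3k}$.

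Any entry is within $2\sqrt d$ of $A_x$. To reach accuracy $\sigma$, use
$s=2^j\sigma$ and $k=K+j$, with $j$ descending to $1$ from the first value at
which $s\ge2\sqrt d$. Summing over $j$, we find an entry $y$ with
\begin{equation}
  \|A_x-A_y\|_2\le\sigma\qquad\text{after}\qquad O(K\sqrt d/\sigma)
  \quad\text{calls}\ ,
\label{eq_frob}
\end{equation}
except with probability $e^{-K}$. The choice $\sigma=\epsilon$ gives the
baseline $O(\sqrt N\log R/\epsilon)$. Below we can only afford a much larger
$\sigma$, which leaves a limited number of directions in which the guess is
badly wrong. Steering is needed to find them.

\subsection{Steering from a Gaussian Sample}
\label{sec_steer}

This section is purely classical. Put $\kappa=2^{-14}$ and fix $\tau>0$. We
are given a list of at most $R$ projectors $\Pi_w$ on $\mathbb C^d$, each of
rank at most $\kappa\tau$. An unknown positive semidefinite matrix $S$
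commutes with some member $\Pi$ of the list, and
\begin{equation}
  \tr S\le\tau\ ,\qquad \tr\,(\one-\Pi)S\le\kappa\tau\ .
\label{eq_S}
\end{equation}
We observe a $d\times J$ matrix $Y$ with independent Gaussian columns of
covariance $\one+S$, where
\begin{equation}
  J\ge K/(\kappa\tau)\ .
\label{eq_J}
\end{equation}
We seek a projector of rank $O(\tau)$ that captures much of $S$. The number
$J$ of columns may be far smaller than the rank of $\Pi$, so their span will
not do.

Write $Y=V+Z$, where $Z$ is standard and the columns of $V$ have covariance
$S$. Regard $\mathbb C^{d\times J}$ as a real Euclidean space with
$\langle X,X'\rangle={\rm Re}\tr X^\dagger X'$, and define the closed convex
set
\begin{equation}
  B=\big\{X\ \big|\ \|\Pi_wX\|_2\le b\ \text{ for all }w\big\}\ ,\qquad
  b^2=8(J\kappa\tau+3K)\ .
\end{equation}
Let $p(Y)$ be the point of $B$ nearest to $Y$, and let $F(Y)=Y-p(Y)$. The
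nearest point satisfies
\begin{equation}
  \langle F(Y),\,X-p(Y)\rangle\le0\qquad\text{for all }X\in B\ .
\label{eq_normal}
\end{equation}
Adding two such inequalities gives
$\|p(Y)-p(Y')\|_2^2\le\langle p(Y)-p(Y'),Y-Y'\rangle$. Hence $p$ and $F$ are
Lipschitz, and the derivative $\mathcal W$ of $F$ at $Y$ exists almost
everywhere and obeys $0\le\langle X,\mathcal WX\rangle\le\|X\|_2^2$.

We average $\mathcal W$ over columns and phases. Let $e_1,\dots,e_J$ be the
standard basis of $\mathbb C^J$, and for $a\in\mathbb C^d$ set
\begin{equation}
  a^\dagger Qa=\frac1{2J}\sum_{j=1}^J\ \sum_{z\in\{1,i\}}
  \big\langle z\,a\,e_j^{\rm T},\ \mathcal W(z\,a\,e_j^{\rm T})\big\rangle\ .
\end{equation}
The right side is a real quadratic form that is invariant under $a\to ia$. It
therefore defines a Hermitian matrix $Q$, and $0\le Q\le\one$. (Where
$\mathcal W$ does not exist, put $Q=0$.) If a Hermitian matrix $C$ acts on
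$\mathbb C^{d\times J}$ by left multiplication, expansion in its eigenvectors
shows that the real trace of $\mathcal WC$ equals $2J\tr QC$.

Gaussian integration by parts \cite{Stein} gives the following identity. Let
$X$ be a Gaussian summand of $Y$, independent of $Y-X$, whose independent
columns have covariance $C$. If $\Phi$ is Lipschitz, then
$\Ex\langle X,\Phi(Y)\rangle$ is one half of the expected real trace of
$\Phi'(Y)C$. We apply this to $Z$ and to $\Pi V$. The latter is independent of
$Y-\Pi V$ because $\Pi$ commutes with $S$. The result is
\begin{eqnarray}
  J\,\Ex\tr Q&=&\Ex\langle Z,F(Y)\rangle\ ,
\label{eq_stein_one}\\
  J\,\Ex\tr\,(\one-Q)S\Pi&=&\Ex\langle\Pi V,p(Y)\rangle\ .
\label{eq_stein_two}
\end{eqnarray}

The right side of (\ref{eq_stein_two}) is small because $p(Y)\in B$. Indeed,
$\langle\Pi V,p(Y)\rangle\le b\,\|V\|_2$ and $\Ex\|V\|_2^2\le J\tau$, so
(\ref{eq_J}) gives
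\begin{equation}
  \Ex\tr\,(\one-Q)S\Pi\le b\sqrt{\tau/J}\le\sqrt{32\kappa}\;\tau\le\tau/20\ .
\label{eq_loss}
\end{equation}

The right side of (\ref{eq_stein_one}) is small because $B$ nearly always
contains $2Z$. Let $\Xi=F(2Z)$, so that $2Z-\Xi\in B$. Insert this point in
(\ref{eq_normal}), and use $p(Y)=V+Z-F(Y)$, to obtain
\begin{equation}
  \langle Z,F(Y)\rangle\le\langle F(Y),\,V+\Xi-F(Y)\rangle
  \le\tfrac14\|V+\Xi\|_2^2\le\tfrac12\|V\|_2^2+\tfrac12\|\Xi\|_2^2\ .
\label{eq_dof}
\end{equation}
Each $\|\Pi_wZ\|_2^2$ is a sum of at most $J\kappa\tau$ independent
exponential variables of mean one. Therefore
\begin{equation}
  \Pr[\,2Z\notin B\,]\le R\,2^{J\kappa\tau}e^{-b^2/8}\le R\,e^{-3K}\le R^{-2}\ .
\end{equation}
Let $\Pi_*$ project onto the sum of the ranges of all the $\Pi_w$, which has
dimension at most $R\kappa\tau$. Since $2(\one-\Pi_*)Z\in B$, we have
$\|\Xi\|_2\le2\|\Pi_*Z\|_2$, and $\Xi=0$ when $2Z\in B$. Also
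$\Ex\|\Pi_*Z\|_2^4\le2(JR\kappa\tau)^2$. The Cauchy--Schwarz inequality now
gives $\Ex\|\Xi\|_2^2\le6J\kappa\tau$. From (\ref{eq_stein_one}) and
(\ref{eq_dof}) we conclude that
\begin{equation}
  \Ex\tr Q\le\tau\ .
\label{eq_dim}
\end{equation}

Finally, let $\widehat P$ project onto the eigenvectors of $Q$ with eigenvalue
above $1/2$. Then $\rank\widehat P\le2\tr Q$ and
$\one-\widehat P\le2(\one-Q)$. Equations (\ref{eq_S}), (\ref{eq_loss}) and
(\ref{eq_dim}) give
\begin{equation}
  \Ex\rank\widehat P\le2\tau\ ,\qquad
  \Ex\tr\,(\one-\widehat P)S\le\tau/10+\kappa\tau\le\tau/8\ .
\end{equation}
By Markov's inequality, the bounds $\rank\widehat P\le8\tau$ and
$\tr(\one-\widehat P)S\le\tau/2$ each fail with probability at most $1/4$. If
the first fails, we replace $\widehat P$ by zero.

\medskip\noindent
{\bf The Steering Rule.} {\em From $Y$ and the list $\{\Pi_w\}$ we compute a
projector $\widehat P$ of rank at most $8\tau$. Under (\ref{eq_S}) and
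(\ref{eq_J}), it satisfies $\tr(\one-\widehat P)S\le\tau/2$ with probability
at least $1/2$.}

\subsection{Identification for an Arbitrary Dictionary}
\label{sec_general}

We first aim for the fixed accuracy $\eta=1/300$. Let $\Lambda$ be the least
power of two with $\Lambda\ge96\,\ell/\eta^2$, and put
\begin{equation}
  t_*=2\ell\log_2(2\Lambda)\ ,\qquad m=\lceil10\ln\ell\rceil\ ,\qquad
  q=8mt_*=O(\ell\log^2\ell)\ .
\end{equation}
These are the largest gain, the number of rounds, the number of trials per
round, and the resulting overhead in dimension.

\subsubsection{Amplifying the Residual}

Take a dictionary with $d\ge1$ columns, and set
\begin{equation}
  \tau=\min\Big\{K,\frac d{2q}\Big\}\ ,\qquad
  J=\Big\lceil\frac K{\kappa\tau}\Big\rceil\ ,\qquad
  \sigma^2=\frac{\kappa\tau}{2\Lambda}\ .
\label{eq_params}
\end{equation}
Use (\ref{eq_frob}) to find a guess $y$, form the residuals
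(\ref{eq_residual}), and discard the entries with $\|D_w\|_2>\sigma$. Except
with probability $e^{-K}$, the true entry survives, and we assume that it
does.

We maintain a known projector $P$ onto the suspect directions found so far,
and a {\em gain} $\lambda\in[1/2,\Lambda]$. Define
\begin{equation}
  X_w=(\one-P)D_w^\dagger D_w(\one-P)\ ,\qquad
  f_\lambda(s)=\sum_{j=1}^{\ell}(\lambda s)^{2j}\ ,
\end{equation}
and abbreviate $X=X_x$. Two calls encode $X$. Note that $0\le X_w\le\one$ and
$\tr X_w\le\sigma^2$, and that $f_\lambda(s)\le\lambda s$ when
$0\le\lambda s\le1/2$. We shall preserve the inequality
\begin{equation}
  \tr f_\lambda(X)\le\tau\ .
\label{eq_inv}
\end{equation}
It holds at the start, when $P=0$ and $\lambda=1/2$, since
$\sigma^2\le\tau$.

A {\em trial} begins with a standard Gaussian $d\times J$ matrix $u_0=Z_0$,
and uses each measured outcome to steer the next probe:
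\begin{equation}
  u_j=X(\lambda u_{j-1})+Z_j\ ,\qquad j=1,\dots,\ell\ .
\label{eq_loop}
\end{equation}
For ideal probes, $u_\ell=\sum_{j=0}^{\ell}(\lambda X)^jZ_{\ell-j}$. Its
columns are independent Gaussians of covariance $\one+S$, where
$S=f_\lambda(X)$.

Let $\Pi_w$ project onto the eigenvectors of $\lambda X_w$ with eigenvalue
above $1/2$. This list is known to us, and $\Pi_x$ commutes with $S$.
Moreover,
\begin{equation}
  \rank\Pi_w\le2\Lambda\sigma^2=\kappa\tau\ ,\qquad
  \tr\,(\one-\Pi_x)S\le\Lambda\sigma^2\le\kappa\tau\ .
\end{equation}
Together with (\ref{eq_inv}), these are the hypotheses of the steering rule.
The trial ends by applying that rule to $Y=u_\ell$.

We must check that the probes are affordable. The columns of
$\lambda Xu_{j-1}$ have covariance at most $S$. Hence
$\Ex\|\lambda Xu_{j-1}\|_2^2\le J\tau$ and
$\Ex\|u_{j-1}\|_2^2\le J(d+\tau)\le2Jd$. Choose
\begin{equation}
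  \alpha=\Lambda\sqrt{80\,\ell Jd}\ ,\qquad\beta=\sqrt{40\,\ell J\tau}\ ,
\end{equation}
and let the trial return zero if an input has norm above $\alpha$. By Markov's
inequality, the ideal process meets (\ref{eq_promise}) at every step except
with probability $2/40$. While it does, we can couple it to the real process,
with total error at most $\ell e^{-\beta^2}\le1/40$. A trial therefore
produces $\tr(\one-\widehat P)S\le\tau/2$ with probability at least
$1/2-3/40>2/5$. Since $J=O(K/\tau)$, it costs
\begin{equation}
  O(\ell\alpha\beta)=O\big(\Lambda\ell^2K\sqrt{d/\tau}\,\big)
\label{eq_trial}
\end{equation}
calls.

\subsubsection{Halving the Dimension}

A {\em round} consists of $m$ independent trials. One of them succeeds except
with probability $(3/5)^m\le\ell^{-5}$. Let $P'$ project onto the sum of the
range of $P$ and the ranges of all $m$ outputs, and let
$X'=(\one-P')X(\one-P')$.

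Choose an orthonormal basis $\{a_k\}$ of the range of $\one-P'$ that consists
of eigenvectors of $X'$. The function $f_\lambda$ is convex and vanishes at
zero, so after a successful round
\begin{equation}
  \tr f_\lambda(X')=\sum_kf_\lambda(a_k^\dagger Xa_k)
  \le\sum_ka_k^\dagger f_\lambda(X)\,a_k=\tr\,(\one-P')S\le\tau/2\ .
\end{equation}
Multiplying $\lambda$ by $2^{1/(2\ell)}$ at most doubles $f_\lambda$. We may
therefore replace $P$ by $P'$, raise the gain by this factor, and still have
(\ref{eq_inv}).

After $t_*$ rounds the gain is $\Lambda$. Then (\ref{eq_inv}) gives
$(\Lambda\|X\|)^{2\ell}\le\tau\le2^\ell$, so $\|X\|\le2/\Lambda$. Each trial
has added at most $8\tau$ to the rank of $P$. We have thus found $y$ and $P$
with
\begin{equation}
  \|(A_x-A_y)(\one-P)\|^2\le\frac8\Lambda\ ,\qquad
  \rank P\le q\tau\le\min\Big\{qK,\frac d2\Big\}\ .
\label{eq_level}
\end{equation}
The rank bound always holds, and the norm bound fails with probability at most
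$e^{-K}+t_*\ell^{-5}$. By (\ref{eq_params}),
$K\sqrt{d/\tau}\le\sqrt{dK}+K\sqrt{2q}$. Adding the cost (\ref{eq_frob}) of
the initial guess to that of $mt_*$ trials (\ref{eq_trial}), we have used
\begin{equation}
  O\Big(q\Lambda\ell^2\big(\sqrt{dK}+K\sqrt q\,\big)\Big)
\label{eq_levelcost}
\end{equation}
calls.

Equation (\ref{eq_level}) says that we know $A_x$ on the complement of $P$. We
now restrict every entry of the original dictionary to the range of $P$, which
gives a dictionary with at most $d/2$ columns, and repeat. Start from $d_1=N$.
For $K_0$ large we have $q\le K$, so $d_2\le K^2$, and the dimension reaches
zero after $h\le2\ell+2\le3\ell$ levels.

The levels supply orthogonal projectors $T_1,\dots,T_h$ on $\mathbb C^N$ that
sum to $\one$, and entries $y_i$ with $\|(A_x-A_{y_i})T_i\|^2\le8/\Lambda$.
Put $\widehat A=\sum_iA_{y_i}T_i$. For a unit vector $\psi$,
\begin{equation}
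  \|(A_x-\widehat A)\psi\|_2\le\sqrt{8/\Lambda}\,\sum_i\|T_i\psi\|_2
  \le\sqrt{8h/\Lambda}\le\eta/2\ .
\end{equation}
The entry nearest to $\widehat A$ in operator norm is therefore within $\eta$
of $A_x$. The failure probability is at most $3\ell(e^{-K}+t_*\ell^{-5})$,
which is below $1/10$ for $K_0$ large. Summing (\ref{eq_levelcost}) over the
levels, with $d_i\le2^{1-i}N$, gives the cost
\begin{equation}
  T_0=O\Big(q\Lambda\ell^2\big(\sqrt{NK}+\ell K\sqrt q\,\big)\Big)
  =O\big((\sqrt{NK}+K)\,\ell^6\big)\ .
\label{eq_Tzero}
\end{equation}

\subsubsection{Arbitrary Precision}

Suppose we know $y$ with $\|A_x-A_y\|\le s\le1/2$. Keep only the entries
within $s$ of $A_y$. Let $r$ be the largest odd integer with $rs\le1/2$, so
that $rs\ge1/6$. The elementary bounds $0\le\arcsin t-t\le t^3$ and
$0\le\varphi-\sin\varphi\le\varphi^3/6$ give $|g_r(t)-rt|\le(rt)^3$ on
$[0,1]$. Since $\|D_w\|\le s/2$, it follows that
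\begin{equation}
  \|g_r(D_w)-rD_w\|\le(rs/2)^3\le rs/32\ .
\end{equation}
By (ii), $r$ calls encode $g_r(D_x)$. We run the fixed-accuracy procedure on
the dictionary $\{g_r(D_w)\}$, at a cost of $rT_0$ calls. With probability at
least $9/10$ it returns an entry $w$ with
\begin{equation}
  \|A_w-A_x\|=2\|D_w-D_x\|\le\frac{2\eta}r+\frac s8\le\frac s6\ .
\end{equation}
Repeat this $O(j)$ times, and select an output that lies within $s/3$ of more
than half of the outputs. By the Chernoff bound, except with probability
$2^{-j}/10$, such an output exists and is within $s/2$ of $A_x$.

We begin with one run at accuracy $\eta$, which suffices if $\epsilon>1/4$.
Otherwise we continue with $s=2^j\epsilon$, where $j$ descends to $1$ from the
largest value with $s\le1/2$. The total failure probability is at most $1/5$,
and the number of calls is
\begin{equation}
  T_0+\sum_{j\ge1}O\Big(\frac{j\,T_0}{2^j\epsilon}\Big)=O(T_0/\epsilon)
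  \qquad(0<\epsilon\le1)\ .
\end{equation}
In view of (\ref{eq_Tzero}), this proves (\ref{eq_main}). We collect the steps
below.

\medskip
\centerline{\bf The Algorithm}
\begin{enumerate}
\item Take the active subspace to be all of $\mathbb C^N$.
\item Restrict the dictionary to the active subspace. Find a guess $y$ at the
Frobenius accuracy $\sigma$ of (\ref{eq_params}). Set $P=0$ and
$\lambda=1/2$.
\item Perform $t_*$ rounds. In each round:
\begin{enumerate}
\item run the feedback loop (\ref{eq_loop}) $m$ times, and apply the steering
rule to each result;
\item enlarge $P$ by the subspaces found, and multiply $\lambda$ by
$2^{1/(2\ell)}$.
\end{enumerate}
\item Adopt $A_y$ as the estimate on the part of the active subspace
orthogonal to $P$. If $P\ne0$, make its range the active subspace and return
to step 2. Otherwise output the entry nearest to the assembled estimate.
\item Halve the error repeatedly by applying steps 1--4 to the amplified
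residuals $g_r(D_w)$, until it is at most $\epsilon$.
\end{enumerate}

\subsection{Lower Bounds}
\label{sec_lower}

We give one dictionary for each term of (\ref{eq_lower}). Both consist of
Hermitian unitaries, that is, of phase oracles, and are padded with an
identity block to reach dimension $N$. Their entries are at least $3\epsilon$
apart, so a successful algorithm must identify the entry. We defer all
measurements to the end.

\subsubsection{Many Slightly Tilted Targets}

The first bound uses the adversary method \cite{Ambainis}. Let
$N'=\lfloor N/2\rfloor$ and $1\le k\le N/4$. For a subset
$s\subseteq\{1,\dots,N'\}$ of size $k-1$ or $k$, with indicator $s_i$, define
\begin{equation}
  U_s=\bigoplus_{i=1}^{N'}
  \begin{pmatrix}\cos s_i\theta&\sin s_i\theta\\
  \sin s_i\theta&-\cos s_i\theta\end{pmatrix}\ ,\qquad
  2\sin(\theta/2)=3\epsilon\ .
\label{eq_tilt}
\end{equation}
There are $\binom{N'+1}k\le N^k$ entries. Let $n_-$ and $n_+$ count the
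subsets of the two sizes. The number of pairs $s\subset s'=s\cup\{i\}$ is
\begin{equation}
  n_-(N'-k+1)=n_+k=\sqrt{n_-n_+\,k\,(N'-k+1)}\ .
\end{equation}
Let $\psi_s$ be the state of the algorithm for oracle $U_s$, and let $E_i$
project onto the $i$-th block. One call changes
$\langle\psi_s|\psi_{s'}\rangle$ by at most
$3\epsilon\,\|E_i\psi_s\|_2\|E_i\psi_{s'}\|_2$. The partners of a fixed subset
involve distinct blocks. By the Cauchy--Schwarz inequality, the sum of these
changes over all pairs is at most $3\epsilon\sqrt{n_-n_+}$. Every overlap
starts at $1$ and must end with modulus at most $2\sqrt2/3$. Hence
\begin{equation}
  T\gtrsim\sqrt{Nk}/\epsilon\ .
\label{eq_lower_one}
\end{equation}

\subsubsection{A Dense Kernel}

The second bound combines a dimension count \cite{FGGS} with the observation,
also used in Ref.~\cite{HKOT}, that a unitary near the identity is worth only
a fraction of a call. Let $d=\lfloor\sqrt{\log_2R}\rfloor\le N/2$, and suppose
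$d\ge6$. The Hermitian $d\times d$ matrices form a real space of dimension
$d^2$. By comparing volumes, its operator-norm unit ball contains $2^{d^2}$
points $H_w$ at mutual distance at least $1/2$. With
$\theta=12\epsilon\le1/4$, set
\begin{equation}
  U_w=\begin{pmatrix}0&e^{-i\theta H_w}\\ e^{i\theta H_w}&0\end{pmatrix}
  =\begin{pmatrix}0&\one\\ \one&0\end{pmatrix}
  \exp\big[i\theta\,(H_w\oplus-H_w)\big]\ .
\end{equation}
These oracles are at least $\theta/2-\theta^2\ge3\epsilon$ apart.

Expand the final state of a $T$-call algorithm in powers of $\theta$. The term
of order $j$ is a polynomial of degree $j$ in the $d^2$ coordinates of $H_w$,
and its norm is at most $(\theta T)^j/j!$. Put
$j_*=\max\{3,\lceil2e\theta T\rceil\}$. The terms with $j>j_*$ have total norm
at most $2^{-j_*}\le1/8$. All final states therefore lie within $1/8$ of one
subspace, of dimension $\mathcal D\le\binom{d^2+j_*}{j_*}$.

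For vectors of norm at most one in this subspace, the probabilities of the
correct outcomes of any measurement sum to at most $\mathcal D$. The triangle
inequality then gives
\begin{equation}
  \sqrt{2/3}\le\sqrt{\mathcal D/2^{d^2}}+1/8\ ,
\end{equation}
so $\mathcal D\ge2^{d^2}/3$. If $j_*\le d^2/10$, we would instead have
$\mathcal D\le(11e)^{d^2/10}<2^{d^2}/3$. Thus $j_*>d^2/10$, and
\begin{equation}
  T\gtrsim d^2/\epsilon\gtrsim(\log R)/\epsilon\ .
\label{eq_lower_two}
\end{equation}

To obtain (\ref{eq_lower}), take
$k=\min\{\lfloor N/4\rfloor,\lfloor\log R/\log N\rfloor\}$ in
(\ref{eq_lower_one}) and use the harder of the two dictionaries. If the
minimum is $\lfloor N/4\rfloor$, the term $\log R$ dominates (\ref{eq_lower})
up to a constant. If $d<6$, then $R$ and $N$ are bounded and
(\ref{eq_lower_one}) suffices.

\section{Quantum Pattern Matching and Circuit Learning}
\label{sec_apps}

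\subsection{Matching against Correlated Data}

Let $|a_1\rangle,\dots,|a_R\rangle\in\mathbb C^N$ be unit data vectors, and
suppose the query state is one of them, $|a_x\rangle$. The pattern matching
circuit of Tezuka {\em et al.} \cite{Tezuka}, as derived in Ref.~\cite{SRO},
starts from $R^{-1/2}\sum_k|k\rangle|a_k\rangle$ and amplifies the component
marked by $\one-2|a_x\rangle\langle a_x|$. Within that component the correct
index has probability $1/\langle a_x|\mathcal F|a_x\rangle$, where
$\mathcal F=\sum_k|a_k\rangle\langle a_k|$. Inverting $\mathcal F$ on its
range and using the Cauchy--Schwarz inequality, we find the average
\begin{equation}
  \frac1R\sum_x\frac1{\langle a_x|\mathcal F|a_x\rangle}
  \le\frac1R\sum_x\langle a_x|\mathcal F^{-1}|a_x\rangle\le\frac NR\ .
\end{equation}
When $R\gg N$, even perfect amplification usually returns a wrong index.

Now suppose only that $|\langle a_k|a_l\rangle|^2\le1-\delta^2$ for $k\ne l$.
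The corresponding phase oracles are at least $2\delta$ apart. Our algorithm
with $\epsilon=\delta$ returns $x$ with probability at least $4/5$, after
$O\big((\sqrt{N\log R}+\log R)(\log\log R)^6/\delta\big)$ calls to the phase
oracle. It uses the classical description of the data, and it needs no
operator that prepares the query state.

\subsection{Oracles Built from $G$ Gates}

Steering operators are in practice built from circuits of limited size
\cite{SRO}. Suppose an unknown unitary on $n$ qubits is a product of $G$
two-qubit gates, and we wish to learn it to diamond-norm error $\epsilon$.
Assume $Cn\le G\le4^n$ for a large constant $C$, and let $\epsilon$ be below a
small constant. In this range Zhao {\em et al.} \cite{Zhao} obtain an upper
bound of $2^nG/\epsilon$ up to logarithms, and lower bounds of order
$2^{n/2}/\epsilon$ and $G/\epsilon$. The last of these holds even for
average-case error, with inverse and controlled calls.

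We use the fact that the diamond norm of the difference of two unitary
channels lies between one and two times their operator-norm distance,
minimized over a global phase \cite{HKOT}. Each gate has at most $n^2$
positions, and can be approximated within $\zeta/G$ from a list of
$(G/\zeta)^{O(1)}$ gates. The whole class is therefore within $\zeta$ of a
dictionary with $\log R=O(G\log(nG/\zeta))$. Take $\zeta=(\epsilon/2^n)^{C'}$
for a large constant $C'$. The count $T$ in (\ref{eq_main}) is polynomial in
$2^n/\epsilon$ and $C'$, so we can arrange $\zeta\le\epsilon$ and
$T\zeta\le1/20$. Replacing the true oracle by the nearest entry then changes
the output distribution by at most $2T\zeta\le1/10$. After rescaling
$\epsilon$ by a constant, we succeed with probability at least $2/3$ using
\begin{equation}
  T=O\Big(\frac{\sqrt{2^nK}+K}\epsilon\,\log^6K\Big)\ ,\qquad
  K=O\Big(G\big(n+\log\tfrac1\epsilon\big)\Big)\ .
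\label{eq_circ_upper}
\end{equation}

For the converse, each oracle (\ref{eq_tilt}) is a $Z$ gate times at most $k$
multi-controlled rotations, so it has $O(kn)$ two-qubit gates \cite{Barenco}.
For $s\ne s'$ the product $U_sU_{s'}$ has both eigenvalues $e^{\pm i\theta}$,
so the two oracles remain $3\epsilon$ apart for every choice of global phase.
Use (\ref{eq_lower_one}) with $k$ of order $\min\{G/n,2^n\}$, and combine it
with the bound $G/\epsilon$ of Ref.~\cite{Zhao}. This gives
\begin{equation}
  T\gtrsim\frac{\sqrt{2^nG/n}+G}\epsilon\ .
\label{eq_circ_lower}
\end{equation}
Thus the cost of learning $G$ gates in diamond norm is
$(\sqrt{2^nG}+G)/\epsilon$, up to factors polynomial in $n$ and
$\log(1/\epsilon)$. Both bounds refer to algorithms that may use inverse and
controlled calls, which the algorithm of Ref.~\cite{Zhao} does not require.

\section{Conclusions}
\label{sec_conclusions}

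A fixed steering operator extracts one vector from a marked subspace. By
recomputing the steering from measured data, we can recover the entire kernel,
for any dictionary and with a number of calls that is optimal up to
logarithms. The cost grows only logarithmically with the number of entries,
while the square root of the dimension cannot be avoided in the worst case.
The algorithm identifies patterns among strongly correlated data, and it gives
nearly matching bounds for learning circuits in diamond norm.

Our bounds count oracle calls only. The processing between calls ranges over
the whole dictionary, and we make no claim that it is efficient. We have also
assumed that the oracle is in the dictionary, or very close to it. Finally,
the bounds (\ref{eq_main}) and (\ref{eq_lower}) differ by a factor
$(\log\log R)^6$ when $\log R\ge N$, and by at most a further $\sqrt{\log N}$
otherwise. We do not know whether Kothari's Boolean bound holds for arbitrary
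kernels up to a constant factor.

\begin{thebibliography}{99}

\bibitem{Grover}
L.~K. Grover, {\em A fast quantum mechanical algorithm for database search},
Proc. STOC 1996, p.~212.

\bibitem{BHMT}
G.~Brassard, P.~H{\o}yer, M.~Mosca and A.~Tapp, {\em Quantum amplitude
amplification and estimation}, Contemp. Math. {\bf 305}, 53 (2002).

\bibitem{SRO}
R.~L. Singleton Jr., M.~L. Rogers and D.~L. Ostby, {\em Grover's algorithm
with diffusion and amplitude steering}, arXiv:2110.11163.

\bibitem{AIK}
A.~Ambainis, K.~Iwama, A.~Kawachi, H.~Masuda, R.~H. Putra and S.~Yamashita,
{\em Quantum identification of Boolean oracles}, arXiv:quant-ph/0403056.

\bibitem{Kothari}
R.~Kothari, {\em An optimal quantum algorithm for the oracle identification
problem}, Proc. STACS 2014, arXiv:1311.7685.

\bibitem{Wang}
G.~Wang, {\em Property testing of unitary operators}, arXiv:1110.1133.

\bibitem{HKOT}
J.~Haah, R.~Kothari, R.~O'Donnell and E.~Tang, {\em Query-optimal estimation
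of unitary channels in diamond distance}, Proc. FOCS 2023, arXiv:2302.14066.

\bibitem{Zhao}
H.~Zhao, L.~Lewis, I.~Kannan, Y.~Quek, H.-Y. Huang and M.~C. Caro,
{\em Learning quantum states and unitaries of bounded gate complexity},
PRX Quantum {\bf 5}, 040306 (2024), arXiv:2310.19882.

\bibitem{Stein}
C.~M. Stein, {\em Estimation of the mean of a multivariate normal
distribution}, Ann. Statist. {\bf 9}, 1135 (1981).

\bibitem{MW}
M.~Meyer and M.~Woodroofe, {\em On the degrees of freedom in shape-restricted
regression}, Ann. Statist. {\bf 28}, 1083 (2000).

\bibitem{BTR}
B.~N. Bhaskar, G.~Tang and B.~Recht, {\em Atomic norm denoising with
applications to line spectral estimation}, IEEE Trans. Signal Process.
{\bf 61}, 5987 (2013).

\bibitem{HP}
M.~Hardt and E.~Price, {\em The noisy power method: a meta algorithm with
applications}, Proc. NIPS 2014.

\bibitem{ACGN}
J.~van Apeldoorn, A.~Cornelissen, A.~Gily\'en and G.~Nannicini, {\em Quantum
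tomography using state-preparation unitaries}, arXiv:2207.08800.

\bibitem{Amsel}
N.~Amsel, P.~Avi, T.~Chen, F.~Duman Keles, C.~Hegde, C.~Musco, C.~Musco and
D.~Persson, {\em Query efficient structured matrix learning},
arXiv:2507.19290.

\bibitem{LC}
G.~H. Low and I.~L. Chuang, {\em Hamiltonian simulation by qubitization},
Quantum {\bf 3}, 163 (2019).

\bibitem{GSLW}
A.~Gily\'en, Y.~Su, G.~H. Low and N.~Wiebe, {\em Quantum singular value
transformation and beyond}, Proc. STOC 2019, arXiv:1806.01838.

\bibitem{Weedbrook}
C.~Weedbrook {\em et al.}, {\em Gaussian quantum information}, Rev. Mod. Phys.
{\bf 84}, 621 (2012).

\bibitem{Ambainis}
A.~Ambainis, {\em Quantum lower bounds by quantum arguments}, J. Comput. Syst.
Sci. {\bf 64}, 750 (2002).

\bibitem{FGGS}
E.~Farhi, J.~Goldstone, S.~Gutmann and M.~Sipser, {\em Bound on the number of
functions that can be distinguished with $k$ quantum queries}, Phys. Rev. A
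{\bf 60}, 4331 (1999).

\bibitem{Tezuka}
H.~Tezuka, K.~Nakaji, T.~Satoh and N.~Yamamoto, {\em Grover search revisited:
application to image pattern matching}, Phys. Rev. A {\bf 105}, 032440 (2022).

\bibitem{Barenco}
A.~Barenco {\em et al.}, {\em Elementary gates for quantum computation},
Phys. Rev. A {\bf 52}, 3457 (1995).

\end{thebibliography}

\end{document}
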